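\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\M}[1]{\overline{M}_{0,#1}}
\newcommand{\vir}[1]{\left[#1\right]^{\mathrm{vir}}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{formula}[thm]{Formula}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{exa}{Example}
\newtheorem*{nota}{Notation}
\newtheorem*{observation}{Observation}
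\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{claim}{Claim}

\title{Reconstruction from one-point Gromov-Witten invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\addtocounter{section}{-1}

\begin{abstract}
The one-point invariants of a projective manifold $X$ are known to
determine the genus-zero invariants of classes generated by divisors,
provided that they vanish on the orthogonal complement of those
classes. When $c_1(X)$ is non-negative on rational curves, we remove
this proviso for two-point invariants and weaken it for many-point
invariants. In general it cannot be removed: there are two manifolds
with the same rational cohomology ring, Chern classes and one-point
invariants on which powers of an ample class have different two-point
invariants.
\end{abstract}

\maketitle

\section{Introduction}
Mirror theorems compute genus-zero Gromov-Witten invariants with one
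marked point, and a reconstruction theorem is needed to pass from these
to invariants with several. Bertram and Kley \cite{BK} and Lee and
Pandharipande \cite{LP} proved such a theorem for the subring $R_H$ of
the cohomology of $X$ generated by a collection of divisors. They assume
that every class orthogonal to $R_H$ has vanishing one-point invariants.
This holds for complete intersections in projective space, but it
already fails for the Grassmannian $G(2,5)$. Later treatments ask the
divisors to generate the cohomology \cite{Ir,Giv2}, or to generate the
quantum cohomology \cite{Ro}, in which case they start from three-point
invariants as in \cite{KM}. One would like the one-point invariants to
determine the invariants of $R_H$ with no hypothesis at all.

\medskip

We will show that this is false, but that its two-point case is true
for every Fano manifold and every Calabi-Yau manifold. More generally,
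if $c_1(X)$ is non-negative on rational curves, our main theorem
recovers from the one-point invariants every two-point descendant
invariant with one insertion in $R_H$ and the other arbitrary. In fact
$R_H$ may be enlarged to the $R_H$-module $W$ generated by the
coefficients of the $J$-function. All many-point invariants of $W$
follow as soon as the divisors generate $W$ under the quantum product;
the hypothesis of \cite{BK} is the case $W=R_H$. We do not know
whether this last condition is needed. The condition on $c_1(X)$ is
needed, as we show with a pair of projective bundles of dimension $92$.

\medskip

The recursions of \cite{BK,LP} express an invariant through one-point
invariants of the same or smaller degree. We look instead at very large
degrees. For a prime $p$, a one-point invariant of degree $pa+e$ has
powers of $p$ in its denominator, caused by $p$-fold covers of curves
of degree $a$. Such a cover has two ramification points. One carries
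the marked point and the other carries a tail of degree $e$, so the
denominator remembers a two-point invariant of degree $a$. To make this
precise we use the integrality of quantum $K$-theory and the analysis of
symmetric stable maps due to Givental and Tonita \cite{GT}. The
congruence that results is a leading-order version of the Frobenius
structure conjectured by Bai, Pomerleano and Seidel \cite{BPS} (see
\cite{KSV,BLP} for Calabi-Yau threefolds, and \cite{Sm} for the link
with $K$-theory). Our use of it is modeled on Mazur's recovery of the
Hodge filtration from Frobenius \cite{Ma}.

\section{One-point and two-point invariants}
We fix notation, give the simplest instance of our method, and state
the results.

\medskip

Let $X$ be a complex projective manifold of dimension $n$. Cohomology
has rational coefficients, and $A\subset H^*(X)$ is the span of the
algebraic classes, graded by codimension. Let $H=(H_1,\dots,H_k)$ be
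nef divisors whose sum is ample, and let $R_H\subset A$ be the subring
they generate. The {\sl degree} of a curve class $\beta$ is
\[
 e=(H_1\cdot\beta,\dots,H_k\cdot\beta,\;c_1(X)\cdot\beta).
\]
We write $c(e)$ for the last coordinate, $|e|$ for the sum of the
coordinates, and $Q^e$ for the corresponding monomial in
$Q_1,\dots,Q_{k+1}$. The stack $\M{m}(X,e)$ of stable maps of degree $e$
has virtual dimension $n-3+c(e)+m$.

Define an operator on $A$ by
\[
 S(t)\gamma=\sum_eQ^eS_e(t)\gamma:=\gamma+\sum_{e\ne0}Q^e\,
 \ev_{1*}\left(\frac{\ev_2^*\gamma}{t-\psi_1}\cap\vir{\M2(X,e)}\right).
\]
By the string equation, $J(t):=S(t)1$ is the $J$-function, with
coefficients
\[
 J_0=1,\qquad
 J_e(t)=\ev_*\left(\frac{\vir{\M1(X,e)}}{t(t-\psi)}\right).
\]
The functions $J^{X,H}_d(t)$ of \cite{BK} are the sums of the $J_e(t)$
over the last coordinate. They carry the same information, since the
summands can be separated by homogeneity. We will use two standard
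identities \cite{Giv1}, in which $*$ is the small quantum product:
\begin{gather}
 (H_i+tQ_i\partial_{Q_i})S(t)=S(t)\circ(H_i*),\label{eq:qde}\\
 \sum_{e\ne0}Q^e\ev_{1*}\left(\frac{\ev_2^*\gamma\cap\vir{\M2(X,e)}}
 {(t-\psi_1)(s-\psi_2)}\right)
 =\frac{S(t)S(-s)^{-1}\gamma-\gamma}{t+s}.\label{eq:two}
\end{gather}

\begin{defn}
$W\subset A$ is the $R_H$-module generated by the homogeneous
components of the coefficients of all the $J_e(t)$.
\end{defn}

Thus $W\supset R_H$, with equality exactly when the orthogonal
complement of $R_H$ annihilates $J$.

\begin{exa}
On $G(2,N)$, the formula of \cite{BCK} shows that the codimension two
part of $J$ in the class of a line is, modulo $H^2$, equal to
$N(N+1)(4-N)/6$ times the second Chern class of the tautological
bundle. So $W\ne R_H$ for all $N\ge5$.
\end{exa}

When $W\neq R_H$, the recursions of \cite{BK} lead to invariants with
no insertion in $R_H$, and there they stop. Here is the simplest case in
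which we can evaluate such an invariant.

\begin{formula}\label{form:one}
Suppose that $c_1(X)=0$, measure degrees by one ample divisor, and let
$j_d=\ev_*\vir{\M1(X,d)}\in H^4(X)$. For $\gamma\in H^{2n-6}(X)$,
$d\ge1$ and all large primes $p$,
\[
 \langle\gamma,j_d\rangle_1\equiv p\,\langle\gamma\psi\rangle_{p+d}
 \pmod p.
\]
\end{formula}

A rational number is determined by its residues modulo all large
primes, so the left side is determined by one-point invariants. This
is a general phenomenon.

\begin{thm}[The main theorem]\label{thm:main}
Suppose that $c_1(X)\cdot C\ge0$ for every rational curve $C\subset X$.
Then the operators
\[
 \gamma\mapsto\ev_{1*}\left(\psi_1^a\psi_2^b\,\ev_2^*\gamma\cap
 \vir{\M2(X,e)}\right)
\]
preserve $W$, and their restrictions to $W$ are determined by $J$.
That is, if $(X',H')$ is a second such pair and
$\theta\colon W\to W'$ is a graded linear isomorphism with
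$\theta H_i=H_i'\theta$ and $\theta(J)=J'$, then $\theta$ intertwines
these operators.
\end{thm}

In particular, the one-point invariants and the cup product determine
$\langle\delta\psi^a,\gamma\psi^b\rangle_e$ for all $\gamma\in R_H$
and all $\delta\in H^*(X)$. Without the condition on $c_1(X)$ this
fails, even if the one-point invariants of each curve class are given
separately.

\begin{thm}\label{thm:counter}
There are projective manifolds $X$, $X'$ of dimension $92$ and an
isomorphism of graded rings $\phi\colon H^*(X)\to H^*(X')$, preserving
integrals, Chern classes and the spans of the divisor classes, with the
following properties. (Curve classes are identified by means of $\phi$.)
\begin{enumerate}
\item For all $\gamma\in H^*(X)$, all $a\geq 0$ and all $\beta$,
\[
 \langle\gamma\psi^a\rangle^X_\beta=
 \langle\phi(\gamma)\psi^a\rangle^{X'}_\beta.
\]
\item For some ample $H$ with $H'=\phi(H)$ ample, and some $d$,
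\[
 \sum_{H\cdot\beta=d}\langle H^{12},H^{12}\psi\rangle^X_\beta\ne
 \sum_{H'\cdot\beta=d}\langle H'^{12},H'^{12}\psi\rangle^{X'}_\beta.
\]
\end{enumerate}
\end{thm}

Theorem~\ref{thm:counter} is proved in Section~\ref{sec:counter}. Until
then we assume that $c_1(X)$ is non-negative on rational curves, so that
all degrees lie in $\N^{k+1}$.

\begin{nota}
Let $T=\sum Q^eT_e$ be a series of linear maps between graded spaces.
The block of $T_e$ from codimension $l$ to codimension $j$ has {\sl
weight} $j-l+c(e)$. We write $T^{[\lambda]}$ for the result of
multiplying each block of weight $w$ by $\lambda^w$. This operation
respects composition. We call $T$ {\sl positive} if $T_0=1$ and the
other $T_e$ have only blocks of positive weight. By a dimension count,
$S:=S(1)$ is positive and $S(t)=S^{[1/t]}$.

We fix a homogeneous basis of $A$. A vector or matrix is {\sl
$p$-integral} if its entries lie in the localization $\Z_{(p)}$.
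\end{nota}

The tool behind the main theorem is a factorization of $S$.

\begin{prop}\label{prop:factor}
For all but finitely many primes $p$, there are positive series $Y$ and
$U$ with coefficients in $\End(A)$ such that:
\begin{enumerate}
\item $S(Q)=Y(Q^p)U(Q)$ in all degrees $e$ with $|e|<p^2$;
\item $U$ and $Y^{[p]}$ are $p$-integral;
\item $Y^{[p]}_a\equiv(-1)^{c(a)}S_a\pmod p$ for $|a|<p$.
\end{enumerate}
\end{prop}

This is proved in the next two sections. The formula above is an
immediate consequence.

\begin{proof}[Proof of Formula~\ref{form:one}]
For $d<p$ we have $U_d=S_d$, so
$J_{p+d}(1)=U_{p+d}1+Y_1J_d(1)$. The class $J_d(1)$ begins with $j_d$,
in codimension two. Take the components of codimension three and
multiply by $p$. The first term on the right vanishes modulo $p$. The
second becomes the weight one block of $S_1$ applied to $j_d$. Now pair
with $\gamma$.
\end{proof}

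\section{Inertia stacks}
A point of the inertia stack of $\M2(X,e)$ is a stable map
$f\colon(C;p_1,p_2)\to X$ together with an automorphism $g$. We describe
these points following \cite[\S\S7--8]{GT}, and then bound the
dimensions of the families they form.

\medskip

Since $g$ fixes $p_1$ and $C$ is a tree, no power of $g$ interchanges
the branches at a node. Call a node {\sl balanced} if its stabilizer in
$\langle g\rangle$ acts trivially on the tensor product of the two
tangent lines. Cutting $C$ at the unbalanced nodes leaves connected
curves which we call {\sl pieces}. The {\sl root} of a piece is $p_1$,
if the piece contains it, and otherwise the point leading toward $p_1$.

\begin{observation}
A power of $g$ which is the identity on one component of a piece is the
identity on the whole piece, because the nodes are balanced. The
stabilizer of the piece acts on it through a cyclic group, of order $r$
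say, fixing the root. If $r>1$, this group rotates a chain of components
running from the root to one other smooth point of the piece, which we
call its {\sl tip}. It acts freely away from the root, the tip and the
nodes of the chain. In particular, if $r>1$ and the piece contains
$p_2$, then $p_2$ is the tip.
\end{observation}

The orbits of pieces are the vertices $v$ of a tree. For each $v$, take
the quotient of one piece by its stabilizer, and mark the images of the
$p_i$, the unbalanced nodes and the tip. This gives a stable map, say
with $m_v$ marked points and degree $a_v$. A {\sl sector} $F$ is an open
and closed substack of the inertia stack obtained by fixing all the
discrete data: the tree, the degrees, the lengths of the orbits and the
eigenvalues.

Once the tree is labeled, passing to quotients maps $F$ to a fiber
product $M_F$ over $X$ of the stacks $\M{m_v}(X,a_v)$. A $g$-invariant
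map from $C$ is the same as a map from $C/\langle g\rangle$, and the
invariant part of $H^*(C,f^*TX)$ is the corresponding cohomology group
on the quotient. So $F\to M_F$, with its obstruction theories, is a base
change of the analogous map between smooth stacks of prestable curves of
the same dimension. Hence $\vir F$ pushes forward to a multiple of
$\vir{M_F}$. The classes $\psi_1,\psi_2$ on $F$ are multiples of those
on $M_F$. There are three types of sector.

\subsection*{Type 1} One piece, with $r=1$. This is $\M2(X,e)$ itself.

\subsection*{Type 2} One piece, with $r>1$. Here $e=ra$, and $C$ is the
cyclic cover of its quotient branched at the two marked points. There is
one such sector for each primitive $r$th root of unity by which $g$ may
act at $p_1$. The map $F\to\M2(X,a)$ has degree $1/r$, and $\psi_i$ pulls
back to $r\psi_i$.

Each $r$th root of unity other than $1$ occurs in the virtual tangent
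space with multiplicity $c(a)$. Indeed, the corresponding eigensheaf of
$\cO_C$ on the quotient has rank one and Euler characteristic zero, so
$H^*(C,f^*TX)$ contributes $c(a)$. The deformations and automorphisms of
$(C;p_1,p_2)$ contribute zero, as one sees by smoothing $C$.

\subsection*{Type 3} More than one piece.

\begin{lemma}\label{lem:dim}
Let $c_F=\sum_vc(a_v)$. The virtual dimension of $F$ is at most
$n-1+c_F$. If equality holds and $F$ is of type 3, then
\[
 \ev_{1*}\left(\psi_1^i\psi_2^j\ev_2^*\gamma\cap\vir F\right)=0
 \quad\text{for all } i,j,\gamma.
\]
\end{lemma}

\begin{proof}
Let $\epsilon$ be the number of edges of the tree. Let $\nu$ be the
number of vertices with a {\sl free} tip, meaning a tip that is neither
$p_2$ nor an unbalanced node. Then $\sum m_v=2\epsilon+2+\nu$, so the
virtual dimension is
\[
 \sum_v\big(n-3+m_v+c(a_v)\big)-n\epsilon=n-1+c_F+\nu-\epsilon.
\]
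The piece containing $p_1$ has no free tip, since $g$ fixes the point on
it that leads to $p_2$. Therefore $\nu\le\epsilon$.

If $\nu=\epsilon>0$, every other vertex has a free tip. Choose one such
vertex $v$ which is a leaf. It does not contain $p_2$, so $m_v=2$ and
$a_v\ne0$. The virtual class of $M_F$ and the integrand are both pulled
back along the map $\M2(X,a_v)\to\M1(X,a_v)$ that forgets the tip. This
map has one-dimensional fibers, and $\ev_1$ factors through it, so the
push-forward vanishes.
\end{proof}

Let $L_i$ be the cotangent line at $p_i$. Suppose $g$ acts on $L_1$ with
order $r>1$, and cut $C$ at the tip of the first piece. The part
containing $p_1$ has a nonzero degree divisible by $r$. In particular
\begin{equation}\label{eq:order}
 r\le|e|.
\end{equation}

\begin{defn}
Fix a prime $p$ and a primitive $p$th root of unity $\zeta$. A sector is
a {\sl stem} if $g$ acts on $L_1$ by $\zeta^{-1}$ and $p_2$ is the tip of
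the first piece. (Other pieces may be attached.) Then $g$ acts on $L_2$
by $\zeta$, and the degree has the form $pa$.
\end{defn}

The degree of a sector is a combination of the $a_v$ with positive
integer coefficients, all divisible by $p$ in the case of a stem. Since
$c(a_v)\ge0$, we get
\begin{equation}\label{eq:cF}
\begin{aligned}
 c_F&\le c(e)&&\text{for every sector of degree }e,\\
 c_F&\le c(a)&&\text{for every stem of degree }pa.
\end{aligned}
\end{equation}
This is the essential use of the hypothesis on $c_1(X)$.

\section{Riemann-Roch and the factorization of $S$}
We identify classes in $K_0(X)$ with their Chern characters. These form
a lattice in $A$, and we take $p$ so large that its localization at $p$
is the set of $p$-integral vectors. Let $\cO^{\mathrm{vir}}$ be the
virtual structure sheaf \cite{Lee}. For a bundle $\mathcal E$ on a
sector, put $\tr\mathcal E=\sum\lambda\mathcal E_\lambda$, summed over
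the eigenbundles of $g$. We need the virtual form of Kawasaki's theorem
\cite{To,RS}.

\begin{thm}[Riemann-Roch]
For a vector bundle $\mathcal E$ on $\M2(X,e)$,
\[
 \ev_{1*}(\mathcal E\otimes\cO^{\mathrm{vir}})=\td(X)^{-1}\sum_F
 \ev_{1*}\left(\frac{\ch\tr\mathcal E\cdot\td(T_F)}
 {\ch\tr\Lambda_{-1}N_F^\vee}\cap\vir F\right),
\]
where $T_F$ and $N_F$ are the fixed and moving parts of the virtual
tangent bundle along the sector $F$.
\end{thm}

Consider the $K$-theoretic operators
\[
 \cV(q,q')\gamma=\sum_{e\ne0}Q^e\ev_{1*}\left(
 \frac{\ev_2^*\gamma\otimes\cO^{\mathrm{vir}}}{(1-qL_1)(1-q'L_2)}\right),
 \qquad \cS(q)=1+\cV(q,0).
\]
On a sector where $g$ acts on $L_1$ by $\omega^{-1}$, the first
denominator contributes
\begin{equation}\label{eq:expand}
 \frac1{1-qe^{\psi_1}/\omega}=\sum_{b\ge0}
 \frac{(q/\omega)^b(e^{\psi_1}-1)^b}{(1-q/\omega)^{b+1}}.
\end{equation}
So the coefficients of these operators are rational functions of $q$,
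and the principal part at $\omega$ is exactly the contribution of these
sectors.

Put $x=1-q$ and $\xi=1+q+\dots+q^{p-1}$, and let $R$ be the localization
of $\Z[q]$ at the maximal ideal $(p,x)$. For the rest of this section we
discard all degrees with $|e|\ge p^2$.

\begin{lemma}\label{lem:atone}
The series $\cS^{[x]}$ is positive, its entries lie in $R[\xi^{-1}]$, and
its value at $q=1$ is $S$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:dim} and \eqref{eq:cF}, every sector has virtual
dimension at most $n-1+c(e)$. Hence the $b$th term of \eqref{eq:expand}
contributes only to blocks of weight $w\ge b+1$. So $\cS$ is positive,
and a block of weight $w$ has a pole of order at most $w$ at $q=1$.

The coefficient of $x^{-w}$ in this block comes from sectors of
dimension exactly $n-1+c(e)$, and involves only the constant terms of the
characteristic classes. Sectors of type 3 contribute zero to it by
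Lemma~\ref{lem:dim}, and those of type 2 have no pole at $1$. The sector
of type 1 gives the block of $S_e$.

Finally, each entry of $\cS_e$ is a power series in $q$ over $\Z_{(p)}$.
By \eqref{eq:order} it becomes a polynomial after multiplication by
cyclotomic polynomials $\Phi_r$ with $r<p^2$. These are units of $R$,
except for $\Phi_1=-x$ and $\Phi_p=\xi$.
\end{proof}

We turn to the pole at $\zeta$. Let $A_+=(A\otimes\C)[[q-\zeta]]$. For
$u\in A_+$, let $\Theta_au$ be the total contribution of the stems of
degree $pa$ to the Riemann-Roch formula for
\[
 \mathcal E=\frac{\ev_2^*u(L_2)}{1-qL_1}.
\]
This makes sense because $\ch\tr L_2-\zeta$ is nilpotent on a stem. The
result is a principal part at $\zeta$. Put
\[
 \Theta=\sum_{a\ne0}Q^{pa}\Theta_a,\qquad
 \cT=\{u+\Theta u: u\in A_+[[Q]]\}.
\]

\begin{lemma}\label{lem:graph}
$\cS(q)u\in\cT$ for every $u\in A_+[[Q]]$.
\end{lemma}

\begin{proof}
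For $\gamma\in A$, consider the power series in $q'$
\[
 y=\frac\gamma{1-qq'}+\cV(q,q')\gamma.
\]
Write $y=y_++y_-$, where $y_-$ is the principal part at $q=\zeta$. It is
the contribution of the sectors with eigenvalue $\zeta^{-1}$ on $L_1$.
Among these, the stems contribute $\Theta(\gamma/(1-qq'))$.

In each of the others, the tip of the first piece is an unbalanced node.
Cutting there identifies the sector with $F'\times_XF''$, where $F'$ is a
stem and $F''$ is a sector whose eigenvalue on $L_1$ is not $\zeta^{-1}$.
Every such pair occurs once. The virtual tangent bundle is the sum of
those of the two sides, minus $TX$, plus the moving line
$(L_2'\otimes L_1'')^\vee$ which smooths the node. This line gives the
factor $1/(1-L_2'L_1'')$, and $-TX$ gives the factor $\td(X)^{-1}$ in the
contribution of $F''$. By the splitting axiom, these sectors therefore
contribute $\Theta$ applied to the regular part of $\cV(q,q')\gamma$.
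Altogether $y_-=\Theta y_+$, so $y\in\cT[[q']]$.

The $K$-theoretic WDVV and string equations give
\[
 1+(1-qq')\cV(q,q')=\cS(q)B(q'),
\]
where $B$ is independent of $q$ and equals $1$ at $Q=0$. (This is the
computation in the proof of \cite[Proposition 2.3]{IMT}, with $q^{-1}$
replaced by $q'$.) Thus $y=\cS(q)B(q')\gamma/(1-qq')$. As $\cT$ is a
$\C[[Q]]$-module, we may replace $\gamma$ by $B(q')^{-1}\gamma$, and we
find $q^j\cS(q)\gamma\in\cT$ for all $j\ge0$. This proves the lemma for
polynomial $u$. The general case follows, because in bounded degree
$\Theta$ kills all high powers of $q-\zeta$.
\end{proof}

For homogeneous $\gamma$, define the {\sl order} of
$Q^{pa}\gamma\,(q-\zeta)^i$ to be $c(a)+\operatorname{codim}\gamma+i$.

\begin{lemma}\label{lem:atzeta}
$\Theta$ does not decrease orders. If $\gamma\in A$ has codimension $l$,
the part of order $l$ in $Q^{pa}\Theta_a\gamma$ is
\[
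 Q^{pa}\,p^{-c(a)}S_a\big(p(1-q/\zeta)\big)\gamma.
\]
\end{lemma}

\begin{proof}
A stem of degree $pa$ has virtual dimension at most $n-1+c(a)$, by
Lemma~\ref{lem:dim} and \eqref{eq:cF}. The input $\gamma(q-\zeta)^i$
brings a factor $\psi_2^i$, and a pole of order $b+1$ brings a factor
$\psi_1^b$. The output then has codimension at least $1-c(a)+l+i+b$,
which is the first assertion.

By Lemma~\ref{lem:dim}, only the stem of type 2 contributes terms for
which equality holds. On it the constant term of
$\ch\tr\Lambda_{-1}N_F^\vee$ is
$\prod_{j=1}^{p-1}(1-\zeta^j)^{c(a)}=p^{c(a)}$. So those terms are
\[
 p^{-c(a)}\cdot\frac1p\sum_b
 \frac{\ev_{1*}\big((\psi_1/p)^b\ev_2^*\gamma\cap\vir{\M2(X,a)}\big)}
 {(1-q/\zeta)^{b+1}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:factor}]
The ring $R/\xi=\Z_{(p)}[\zeta]$ has basis $1,q,\dots,q^{p-2}$. Hence
$R[\xi^{-1}]=R\oplus R_-$, where $R_-$ is the $\Z_{(p)}$-span of the
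$q^i\xi^{-j}$ with $0\le i\le p-2$ and $j\ge1$. Every nonzero element of
$R_-$ has a pole at $\zeta$. By Lemma~\ref{lem:atone} and induction on
$|e|$, there is a unique factorization into positive series
\[
 \cS^{[x]}=\cY\,\cU
\]
such that, for $e\ne0$, the entries of $\cY_e$ lie in $R_-$ and those of
$\cU_e$ lie in $R$.

Let $\gamma\in A$ be a basis vector of codimension $l$, and put
\[
 y=\cY^{[1/x]}\gamma=\cS\,(\cU^{[1/x]})^{-1}\gamma.
\]
As $x$ is invertible at $\zeta$, Lemma~\ref{lem:graph} gives
$y_-=\Theta y_+$. For $e\ne0$, a component of $y_e$ with no pole at
$\zeta$ is zero. Since $\Theta$ involves only $Q^p$, induction shows that
$y_e=0$ unless $p$ divides $e$.

We claim that $y_+-\gamma$ has order greater than $l$. Suppose this is
known in the degrees below $pa$. By Lemma~\ref{lem:atzeta}, the principal
part of $Q^{pa}y_{pa}$ then has order at least $l$, and its part of order
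$l$ is that of $Q^{pa}\Theta_a\gamma$. So the components of $y_{pa}$ of
codimension $j\le l-c(a)$ have no pole, and therefore vanish. The regular
parts of the other components have order greater than $l$, which proves
the claim.

Now let $s$ be an entry of $S_a$ of weight $w$, with $a\neq0$, and let
$z$ be the entry of $\cY_{pa}$ in the same position. Its weight is
$w+(p-1)c(a)$. We have shown that $z=0$ if $w\le0$, and that otherwise
$\xi^wz\in\Z_{(p)}[q]$. To first order at $\zeta$ we have
$x\xi=1-q^p=p(1-q/\zeta)$, so Lemma~\ref{lem:atzeta} gives
\[
 (\xi^wz)(\zeta)=\left(\frac{(1-\zeta)^{p-1}}p\right)^{c(a)}s.
\]
The number $p/(1-\zeta)^{p-1}=\prod_{j=1}^{p-1}(1-\zeta^j)/(1-\zeta)$ is
congruent to $(p-1)!\equiv-1$ modulo $1-\zeta$. The values of a
polynomial over $\Z_{(p)}$ at $1$ and at $\zeta$ are congruent modulo
$1-\zeta$ as well. Since $\xi(1)=p$, we conclude that
\[
 p^wz(1)\equiv(-1)^{c(a)}s\pmod p.
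\]
So $Y(Q^p)=\cY|_{q=1}$ and $U=\cU|_{q=1}$ have the required properties.
\end{proof}

\section{The main theorem and reconstruction}
We know only one column of $S$, so we cannot simply compute its
factorization. Instead we obtain many vectors from that one column by
sorting its terms according to their degrees modulo $p$.

\begin{proof}[Proof of the main theorem]
Let $W_1$ be the $R_H$-module generated by the classes $J_e(1)$, which
are not homogeneous. Let $W_0$ be the span of the components of lowest
codimension of the elements of $W_1$. It is a graded $R_H$-module
containing $1$, and $\dim W_0=\dim W_1$. Choose a homogeneous basis
$\bar w_j$ of $W_0$ and elements
\[
 w_j=\sum_eP_{j,e}(H)J_e(1)\in W_1
\]
with lowest components $\bar w_j$, where the $P_{j,e}$ are finitely many
polynomials. Define $\iota\colon W_0\to W_1\subset A$ by
$\iota(\bar w_j)=w_j$, and choose a graded complement $A'$ to $W_0$ in
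$A$. We may assume that our basis of $A$ consists of the $\bar w_j$ and a
basis of $A'$.

Fix $N$. Take $p>N$ so large that Proposition~\ref{prop:factor} applies,
that $\iota$, the $P_{j,e}$, the class $1$ and cup product with the $H_i$
are $p$-integral, and that $|e|<p$ whenever $P_{j,e}\ne0$. Then
$\iota^{[p]}$ is congruent modulo $p$ to the inclusion $W_0\subset A$.
Define a series $G$ with coefficients in $\End(W_0)$, and with $G_0=1$, by
\[
 \iota G\bar w_j=\sum_{|a|\le N}Q^a\sum_e
 P_{j,e}(H_1+pa_1,\dots,H_k+pa_k)\,J_{e+pa}(1).
\]
It is built from one-point invariants alone. In the two claims below we
discard the degrees with $|a|>N$.

\begin{claim}\label{cl:1}
$\iota G=Yu$ for a $p$-integral series $u$.
\end{claim}

Letting $t\to\infty$ in \eqref{eq:qde} shows that $H_i*$ is $H_i$ plus
$Q_i\partial_{Q_i}$ of the weight one part of $S$. That part is the sum
of the weight one parts of $U$ and of $Y(Q^p)$. The latter comes from
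blocks of $Y$ of weight one, so its entries lie in $p^{-1}\Z_{(p)}$, and
differentiation supplies a factor $p$. Hence $H_i*$ is $p$-integral in
the degrees with $|e|<p^2$.

By \eqref{eq:qde}, the operators $D_i=H_i+Q_i\partial_{Q_i}$ therefore
preserve the set of vectors $Sv$ with $v$ $p$-integral. This is also the
set of vectors $Y(Q^p)v$ with $v$ $p$-integral, and it contains $J(1)$.
So it contains
\[
 P_{j,e}(D_1-e_1,\dots,D_k-e_k)J(1).
\]
The degrees congruent to $e$ modulo $p$ are the $e+pa$ with
$a\in\N^{k+1}$. Extracting these terms commutes with multiplication by
$Y(Q^p)$. Doing so, replacing $Q^{e+pa}$ by $Q^a$ and summing over $e$
proves the claim.

\begin{claim}\label{cl:2}
There is a $p$-integral series $g$ with coefficients in $\End(W_0)$ and
$g_0=1$, such that $(Gg)^{[p]}$ is $p$-integral and is positive modulo
$p$. For every such $g$,
\[
 (Gg)^{[p]}_a\equiv(-1)^{c(a)}S_a|_{W_0}\pmod p.
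\]
\end{claim}

Write $u=\iota u'+u''$, where $u''$ takes values in $A'$. Both $u'$ and
$u''$ are $p$-integral, and $u_0=\iota$. Take $g=(u')^{-1}$. Then
$ug=\iota+v$, where $v$ is $p$-integral with values in $A'$, and $v_0=0$.
For $a\ne0$, Claim~\ref{cl:1} gives
\[
 \iota^{[p]}(Gg)^{[p]}_a-v_a^{[p]}
 =Y_a^{[p]}\iota^{[p]}+\sum_{b\ne0,a}Y^{[p]}_{a-b}v^{[p]}_b.
\]
Assume inductively that the $v_b^{[p]}$ on the right are divisible by
$p$. Then the right side is $p$-integral, and modulo $p$ it has only
blocks of positive weight. The map
$(\iota^{[p]},\mathrm{id})\colon W_0\oplus A'\to A$ is the identity
modulo $p$. So $(Gg)_a^{[p]}$ and $v_a^{[p]}$ are both $p$-integral, with
only blocks of positive weight modulo $p$. But the blocks of positive
weight in $v_a^{[p]}$ are divisible by $p$, because $v$ is $p$-integral.
Hence $v_a^{[p]}$ is divisible by $p$. This completes the induction, and
$g$ exists.

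For any $g$ as in the claim,
\[
 (ug)^{[p]}=(Y^{[p]})^{-1}\iota^{[p]}(Gg)^{[p]}
\]
is congruent to the inclusion $W_0\subset A$ plus blocks of positive
weight. These blocks are divisible by $p$, because $ug$ is $p$-integral.
Thus $(Gg)^{[p]}\equiv Y^{[p]}|_{W_0}$, and
Proposition~\ref{prop:factor}(3) finishes the proof of the claim.

\medskip

By Claim~\ref{cl:2}, the $A'$-component of $S_a|_{W_0}$ is divisible by
every large prime, so it is zero. Since $N$ was arbitrary, $S$ preserves
$W_0$. In particular $J_a(1)=S_a1\in W_0$, so $W_1\subset W_0$, and
equality holds by dimension. Thus $W_1$ is graded, which means that
$W_0=W_1=W$.

The series $G$ and the conditions on $g$ are expressed entirely in terms
of the graded space $W$, the operators $H_i$ and $J$. Given $\theta$, we
may therefore make the same choices for $X$ and $X'$. Claim~\ref{cl:2}
shows that $\theta S_a$ and $S_a'\theta$ agree on $W$ modulo every large
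prime, so they are equal. The theorem now follows from \eqref{eq:two}.
\end{proof}

By \eqref{eq:qde}, the operators $H_i*$ preserve $W[[Q]]$ and are
determined there by $J$. So the hypothesis of the next theorem can be
checked from the one-point invariants. It holds whenever $W=R_H$, as one
sees by setting $Q=0$. Let $K$ be the fraction field of $\Q[[Q]]$.

\begin{thm}[Reconstruction]\label{thm:recon}
Suppose that $c_1(X)$ is non-negative on rational curves, and that
$W\otimes K$ is spanned by $1$ and the quantum products of the $H_i$.
Then for all $\gamma_1,\dots,\gamma_m\in W$, the classes
\[
 \ev_{m+1*}\Big(\psi_{m+1}^a\prod_{i=1}^m\psi_i^{a_i}\ev_i^*\gamma_i
 \cap\vir{\M{m+1}(X,e)}\Big)
\]
lie in $W$ and are determined by $J$.
\end{thm}

\begin{proof}
The cases $m\le1$ are done. For the rest we use the induction of
\cite{KM}, carried out over $K$ as in \cite{Ro}. For $m\ge2$, let
$C_m(\gamma_1,\dots,\gamma_m)$ be the generating series of the classes
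with no descendants, extended $K$-linearly. By hypothesis $W\otimes K$ is
the algebra generated by the $H_i$, so $C_2=*$ preserves it and is
determined on it.

Let $m\ge3$. Then $C_m(1,\dots)=0$, and the divisor equation expresses
$C_m(H_i,\dots)$ through $C_{m-1}$. The WDVV equation for
$H_i,\gamma_1,\gamma_2$ therefore expresses
\[
 C_m(H_i*\gamma_1,\gamma_2,\dots,\gamma_m)
 -H_i*C_m(\gamma_1,\gamma_2,\dots,\gamma_m)
\]
through the restrictions of $C_2,\dots,C_{m-1}$ to $W$. Induction on $m$,
and on the length of $\gamma_1$ as a quantum monomial, settles the case
with no descendants.

Finally, with three or more marked points, the topological recursion
relation replaces a $\psi$ class by boundary divisors. On each of these,
the side without the last marked point produces a class which, by
induction on the number of $\psi$ factors, lies in $W$ and is known. We
insert it on the other side and apply the induction again.
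\end{proof}

\section{Two manifolds with the same $J$-function}\label{sec:counter}
We now prove Theorem~\ref{thm:counter}, with notation independent of the
last three sections. The manifolds will be projective bundles over one
base $B$, which contains a single family of rational curves. The
cohomology ring of $B$ will have an automorphism that matches the few
integrals over this family which enter the $J$-functions, but fails to
match another one.

\subsection*{The automorphism}
Let $Z$ be the product of $126$ copies of an elliptic curve. Let
$\eta_i$ be the divisor pulled back from the origin of the $i$th factor,
and put $L=\sum\eta_i$. The group $\Gamma$ of signed permutations of the
factors has invariants $H^*(Z)^\Gamma=\Q[L]$. Choose a curve $D$ of genus
at least two on which $\Gamma$ acts freely, and let
\[
 P_0=\big((Z\times D)/\Gamma\big)\times D.
\]
Regard $Z$ as a fiber of $P_0\to(D/\Gamma)\times D$, and let $P$ be the
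blow-up of $P_0$ along $Z$. Write $\iota\colon E=Z\times\PP^1\to P$ for
the exceptional divisor, $\pi\colon E\to Z$ for the projection, and
$\eta=-E|_E$ for the point class of $\PP^1$. The only rational curves in
$P$ are the fibers of $\pi$. Call their class $\alpha$.

For $1\le i\le6$, let $\sigma_i$ exchange the factors $i$ and $i+6$ of
$Z$. For $I\subset\{1,\dots,6\}$, let $H_I\subset H^*(Z)$ be the subspace
on which $\sigma_i=-1$ for $i\in I$ and $\sigma_i=1$ otherwise. These
subspaces are orthogonal, and multiplication adds their indices modulo
two. Define
\[
 \phi_Z=\begin{cases}\ \ \sigma_1&\text{on $H_I$, if }|I|\le3,\\
 -\sigma_1&\text{on $H_I$, if }|I|\ge4.\end{cases}
\]
This is a graded isometry commuting with $L$. It is the identity on the
subring $R=H_\emptyset\oplus H_{\{1,\dots,6\}}$. A polynomial $u$ of
degree $j$ in the $\eta_i$ has components only in the $H_I$ with
$|I|\le j$. Therefore
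\begin{align}
 \phi_Z(u)&=\sigma_1(u)&&\text{if }\deg u\le3,\label{eq:phi3}\\
 \phi_Z(u\rho)&=\sigma_1(u)\rho&&\text{if }\deg u\le2\text{ and }
 \rho\in R.\label{eq:phi2}
\end{align}

Let $\phi$ act on $H^*(P)=H^*(P_0)\oplus\iota_*H^*(Z)$ as
$\mathrm{id}\oplus\phi_Z$. This is a ring automorphism. Indeed, classes
on $P_0$ restrict to $\Q[L]$, which commutes with $\phi_Z$. And
$\iota_*u\cdot\iota_*u'$ is minus the push-forward of $uu'$ to $P_0$,
which depends only on the numbers $\int_Zuu'L^j$. Moreover $\phi$ fixes
$H^2(P)$. It also fixes the Chern classes of $P$, which are polynomials
in $E$ and classes from $P_0$.

\subsection*{The base}
If a bundle $M$ on $Z$ is generated by $N$ chosen sections, let $K(M)$ be
the kernel of $\cO_P^N\to\iota_*\pi^*M$. It is a vector bundle, and
\begin{equation}\label{eq:KM}
 \ch K(M)=N-\frac{1-e^{-E}}E\,\iota_*\ch M,\qquad
 \ch K(M)|_E=N+\eta\ch M.
\end{equation}
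We apply this first to
\[
 M_1=\bigoplus_{|I|\text{ even}}
 \cO\Big(2\sum_{i\notin I}\eta_i+2\sum_{i\in I}\eta_{i+6}\Big),
\]
where $i$ and $I$ range over $\{1,\dots,6\}$ and its subsets. This is a
globally generated bundle of rank $32$ pulled back from twelve factors,
so $44$ sections generate it. With
$v=\prod_{i=1}^6(\eta_i-\eta_{i+6})$ we have
\[
 \ch M_1=32\prod_{i=1}^6(1+\eta_i+\eta_{i+6})+32v\in R.
\]

Locally over $P_0$, the bundle $K(M_1)$ is $\cO(-E)^{32}\oplus\cO^{12}$.
So if $\Lambda$ is sufficiently ample on $P_0$, then
$F=K(M_1)\otimes\cO(\Lambda-E)$ is ample and globally generated, and its
global sections restrict onto the space of sections on each fiber of
$\pi$. Here $\Lambda|_Z=mL$, with $m$ as large as we like. By
\eqref{eq:KM}, $\phi$ fixes $c(F)$, the degree of $F$ on $\alpha$ is
$76$, and $\ch\pi_*(F|_E)=(88+\ch M_1)e^{mL}$.

Let $B\subset P$ be the zero locus of a general section of $F$. It is
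smooth of dimension $84$, and $c_1(B)\cdot\alpha=-75$. The fibers of
$\pi$ contained in $B$ are parametrized by the zero locus $Z_0$ of the
induced section of $\pi_*(F|_E)$. This is smooth of the expected
dimension $6$, with class
\[
 [Z_0]=(mL)^{88}\sum_jc_j(M_1)(mL)^{32-j}\in R.
\]
For large $m$,
\begin{equation}\label{eq:nonzero}
 \int_{Z_0}(\eta_1-\eta_7)\eta_2\cdots\eta_6\ne0.
\end{equation}
To see this, note that the integrand is odd under $\sigma_1$, so the
$H_\emptyset$-component of $[Z_0]$ contributes nothing. The other
component of $c_j(M_1)$ vanishes for $j<6$, and is a nonzero multiple of
$v$ for $j=6$. So the integral is a polynomial in $m$ whose leading
coefficient is a nonzero multiple of
\[
 \int_ZL^{114}\,v\,(\eta_1-\eta_7)\eta_2\cdots\eta_6=2\cdot114!.
\]

\begin{lemma}
$\phi$ induces a ring automorphism of $H^*(B)$ which fixes $H^2(B)$, the
Chern classes and the integral.
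\end{lemma}

\begin{proof}
By Sommese's theorem \cite[Theorem 7.1.1]{Laz}, the restriction
$H^j(P)\to H^j(B)$ is bijective for $j<84$ and injective for $j=84$. For
$j>84$ it is surjective by hard Lefschetz. In that range push-forward to
$P$ is injective by duality, so the kernel of restriction is the
annihilator of $c_{44}(F)$. Thus $\phi$ descends to the image of
$H^*(P)$.

In degree $84$ the image is a Hodge substructure containing all the
non-primitive classes, so it is non-degenerate. Its orthogonal complement
$H_{\mathrm{van}}$ pushes forward to zero, and hence is killed by the
classes of positive degree from $P$. We may therefore let $\phi$ be the
identity on $H_{\mathrm{van}}$. The remaining assertions hold because
$\phi$ fixes $H^2(P)$, $c(P)$, $c(F)$ and $\int_P$.
\end{proof}

\subsection*{The projective bundles}
Put $x=\eta_1+\eta_2+\eta_3$ and $y=\eta_4+\eta_5+\eta_6$. The bundle
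$M_2=\cO(2x)\oplus\cO(2y)$ is generated by $8$ sections. Define bundles of
rank $9$ on $P$ by
\[
 V_0=K(M_2)^\vee\oplus\cO(-2E),\qquad
 V_0'=K(\sigma_1^*M_2)^\vee\oplus\cO(-2E).
\]
Let $X$ and $X'$ be the bundles of lines in $V_0|_B$ and $V_0'|_B$, and
let $h=c_1(\cO(1))$ on either. Since $x^4=y^4=0$, equations
\eqref{eq:phi3} and \eqref{eq:KM} give $\phi(c(V_0))=c(V_0')$. So
$h\mapsto h$ extends $\phi$ to an isomorphism $H^*(X)\to H^*(X')$ of the
required kind. We record that
\begin{equation}\label{eq:V0}
 \ch V_0|_E=9+\eta\,(2-e^{-2x}-e^{-2y}).
\end{equation}

To compare one-point invariants we use the following mirror theorem
\cite[Theorem 1.1]{IK}, at the origin. Here $e_\lambda$ is the Euler
class, equivariant for the scaling action.

\begin{thm}[Iritani-Koto]
Let $V$ be a bundle of rank at least two on a projective manifold, with
$V^\vee$ globally generated, and let $J_V^\lambda(t)$ be the equivariant
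$J$-function of its total space. On $\PP(V)$, let $h_V=c_1(\cO(1))$, let
$\ell$ be the class of a line in a fiber, and lift curve classes from the
base so that $h_V$ vanishes on them. Put
\[
 I=\sum_{j\ge0}\frac{Q^{j\ell}\,J_V^{h_V+jt}(t)}
 {\prod_{i=1}^je_{h_V+it}(V)}.
\]
Then $-tI(-t)$ lies on Givental's cone for $\PP(V)$. That is, if
$t+\tau(t)$ is the part of $tI$ polynomial in $t$, then
\[
 tI=t+\tau(t)+\sum_{\beta,s}\frac{Q^\beta}{s!}\ev_{1*}\left(
 \frac{\prod_{i=2}^{s+1}\ev_i^*\tau(-\psi_i)}{t-\psi_1}
 \cap\vir{\M{s+1}(\PP(V),\beta)}\right).
\]
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:counter}(1)]
The class $\beta$ of a stable map projects to a multiple $d\alpha$ in $B$.

Suppose $d\ge2$. We claim that all invariants of class $\beta$ vanish.
The curves lie over $Z_0\times\PP^1$, where $H_{\mathrm{van}}$ restricts
to zero for reasons of degree. So we need only consider insertions coming
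from the bundle $\PP(V_0)$ over $P$. By \cite{KKP}, these invariants are
computed on the space of maps to $\PP(V_0)$ by inserting the Euler class
of the bundle with fibers $H^0(C,f^*F)$. That bundle has rank $44+76d$.
It is pulled back from $\M0(P,d\alpha)$, which has the smaller dimension
$124+2d$. So its Euler class is zero. The same holds for $X'$.

For $d\le1$, twist $V_0$ and $V_0'$ by the same negative line bundle on
$P$, to get bundles $V$ and $V'$ with globally generated duals. The
virtual dimension of $\M0(B,d\alpha)$ is negative for $d\ge2$, and
$\M1(B,\alpha)=Z_0\times\PP^1$ with $\psi=-2\eta$. Hence
\[
 J_V^\lambda=1+Q^\alpha e_\lambda(V)\,\ev_*\left(
 \frac{e_\lambda(R\pi_*V|_E)^{-1}}{t(t+2\eta)}\right).
\]
By \eqref{eq:V0}, there are constants $m'$ and $N$ such that
\[
 e_\lambda(R\pi_*V|_E)^{-1}=
 (\lambda-m'L-2x)(\lambda-m'L-2y)(\lambda-m'L)^N.
\]
The classes $L$ and $\eta$ are restrictions of classes fixed by $\phi$.
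So the push-forward above is a combination, with $\phi$-invariant
coefficients, of the classes $\ev_*u$ for $u=1,\ x+y,\ xy$. These lie
above the middle degree of $B$, so they are determined by their images
$\iota_*(u[Z_0])$ in $H^*(P)$. Since $[Z_0]\in R$, equation
\eqref{eq:phi2} gives $\phi(\ev_*u)=\ev_*\sigma_1(u)$. Therefore
$\phi(J_V^\lambda)=J_{V'}^\lambda$, and $\phi(I)=I'$.

Write $I=I_0+Q^\alpha I_1$. As $I_0=1+O(t^{-9})$, the series $\tau$ is
divisible by $Q^\alpha$. So $I_0$ is the $J$-function in the classes with
$d=0$. In those classes $S(t)$ is $H^*(B)$-linear, and by \eqref{eq:qde}
it sends $h_V^i$, for $i\le8$, to
$(h_V+tQ^\ell\partial_{Q^\ell})^iI_0$. By \eqref{eq:two}, $\phi$ then
preserves all two-point descendant invariants with $d=0$. Finally, the
coefficient of $Q^\alpha$ in the Iritani-Koto formula expresses the
$J$-function for $d=1$ through $I_1$ and two-point invariants with $d=0$.
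So $\phi$ preserves it as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}(2)]
Let $\beta_0$ be the class over $\alpha$ with $h\cdot\beta_0=1$. By
\eqref{eq:V0}, on $E$ we have $c_1(V_0)=0$ and
$c_j(V_0)=-2^{j-1}\eta(x^{j-1}+y^{j-1})$ for $j\ge2$. Since $\eta^2=0$,
the projective bundle relation gives $\eta h^9=0$ over $E$, and then
\[
 h^{12}=8(x^3+y^3)\,\eta h^8.
\]

The curves parametrized by $Z_0$ are unobstructed. So $\M2(X,\beta_0)$,
with its virtual class, is the space of stable maps to the fibers of
$\PP(V_0|_{Z_0\times\PP^1})\to Z_0$. As $V_0$ has degree zero on
$\alpha$, each fiber is a deformation of $\PP^1\times\PP^8$, on which
$\beta_0$ has bidegree $(1,1)$ and $\eta h^8$ is the class of a point. On
$\PP^1\times\PP^8$, equation \eqref{eq:qde} and Givental's formula for
$J$ give
\[
 S_{(1,1)}(t)(\eta h^8)=\frac{(\eta+t)(h+t)^8}{(\eta+t)^2(h+t)^9},
\]
whose codimension zero part is $t^{-2}$. Thus
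$\langle\mathrm{pt},\mathrm{pt}\,\psi\rangle_{(1,1)}=1$, and
\[
 \langle h^{12},h^{12}\psi\rangle^X_{\beta_0}
 =64\int_{Z_0}(x^3+y^3)^2=4608\int_{Z_0}\eta_1\eta_2\cdots\eta_6.
\]
For $X'$ we get the same expression with $\eta_7$ in place of $\eta_1$.
The two numbers differ, by \eqref{eq:nonzero}.

The difference between $\langle H^{12},H^{12}\psi\rangle_{\beta_0}$ on
$X$ and on $X'$ is therefore a nonzero polynomial in the divisor class
$H$. The classes $ah_V+H_B$, with $a>0$ and $H_B$ ample on $B$, are ample
on both manifolds and form an open cone. So the polynomial is nonzero at
an integral class $H$ in this cone. Take $d=H\cdot\beta_0$. Classes in
the fibers contribute equally to the two sums, classes over $2\alpha$,
$3\alpha,\dots$ contribute nothing, and $\beta_0$ is the only class over
$\alpha$ with the right virtual dimension. So the two sums differ.
\end{proof}

\end{document}
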